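# Sterile Neutrino Dark Matter and Non-Degenerate Leptogenesis in Left-Right Higgs Parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Left-Right Higgs Parity the lightest right-handed neutrino can be dark matter. Leptogenesis from decays of the heavier two, however, needs a symmetry breaking scale $v_R\gtrsim10^{12}$ GeV, unless they are nearly degenerate or the light neutrino masses involve a cancellation. We show that neither is needed for $v_R\gtrsim5\times10^9$ GeV. The vector-like leptons that generate the charged lepton masses make $W_R$ exchange flavor dependent. The scatterings that freeze in the dark matter then also create a coherent superposition of the heavier right-handed neutrinos. For masses of a few GeV, its oscillations generate a lepton asymmetry at second order in the neutrino Yukawa couplings. We derive this asymmetry analytically. Below $v_R\simeq3\times10^{10}$ GeV it is dominated by forward scattering of right-handed neutrinos on each other through $Z_R$. The minimal set of three vector-like leptons suffices for $v_R\simeq(1-2)\times10^{10}$ GeV, with CP violation from the PMNS matrix alone. Six vector-like leptons cover the whole range from $5\times10^9$ to $10^{12}$ GeV.

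## 1 Introduction

Higgs Parity [1] identifies the scale where the Standard Model (SM) Higgs quartic coupling nearly vanishes with the scale $v_R$ where $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ is broken. When it includes spacetime parity, it also solves the strong CP problem [1, 2]. Ref. [3] finds $v_R\simeq3\times10^{10}-3\times10^{13}$ GeV at $1\sigma$. A more recent evaluation places the zero of the quartic coupling between $1.1\times10^9$ and $8.4\times10^{11}$ GeV at $2\sigma$ [4]. It is therefore important to know whether the theory has a natural cosmology below $10^{12}$ GeV.

The theory contains three right-handed neutrinos. Building on [5], Dunsky, Hall and Harigaya [6] showed that $N_1$ can be dark matter (DM) while $N_2$ decays create the baryon asymmetry. Without an enhanced CP asymmetry, both of their cosmologies need $v_R\gtrsim10^{12}$ GeV. With freeze-in, reaching $10^{10}$ GeV takes a fractional $N_2$–$N_3$ splitting of about $10^{-5}$, and the largest natural degeneracy reaches $10^9$ GeV.

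Later work dropped the DM requirement. Ref. [3] found $v_R\gtrsim10^{12}$ GeV for thermal and $10^{11}$ GeV for non-thermal leptogenesis, with lower values requiring a high degeneracy. In a different neutrino sector, Harigaya and Leone [7] found $v_R\gtrsim6\times10^{12}$ GeV for thermal production. Much lower scales have been reached with other ingredients: inflaton decays to heavy neutrinos [7], or decays of singlet mediators [8].

We keep the neutrino operators and the freeze-in cosmology of [6], in which all right-handed neutrinos are produced by the thermal bath. We obtain both DM and the baryon asymmetry for

$$v_R\gtrsim5\times10^9\ {\rm GeV},\qquad M_3/M_2\geq1.5, \tag{1.1}$$

with no cancellation in the light neutrino masses. This lowers the non-degenerate bound of [6] by a factor of 200.

The mechanism is a form of leptogenesis from oscillations [9]. The closest earlier work is by Asaka et al. [10]. They showed numerically, for quasi-degenerate neutrinos, that a complex off-diagonal initial density from a dimension-5 operator can source the baryon asymmetry. Oscillations of states produced at reheating were also studied in [11], and DM from $B-L$ exchange was combined with oscillation leptogenesis in [12]. Ref. [7] used the non-unitary $W_R$ coupling induced by vector-like leptons as a source of CP violation in decays. The neutrino self-interaction potential is well known for active neutrinos [13], but to our knowledge its role in Sec. 4.3 is new. We do not use the thermal lepton coherences proposed in [14] as another way to avoid degeneracy.

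Sec. 2 describes the theory and Sec. 3 computes freeze-in as a matrix in flavor space. Sec. 4 derives the baryon asymmetry, Sec. 5 checks the stability of $N_1$, and Sec. 6 obtains the range of $v_R$. We conclude in Sec. 7.

## 2 Left-Right Higgs Parity

Parity exchanges the lepton doublets $\ell\leftrightarrow\bar\ell^\dagger$, where $\bar\ell=(N,\bar e)$, and the Higgs doublets $H_L\leftrightarrow H_R^\dagger$. The vacuum has $\langle H_R\rangle=v_R$ and $\langle H_L\rangle=v=174$ GeV.

### 2.1 Neutrino masses

Below $v_R$ the neutrino interactions are [6]

$$-\mathcal L=y_{ij}\,\ell_iN_jH_L+\frac{M_i}{2}N_iN_i+\frac{M_i}{2v_R^2}\,\ell_i\ell_iH_LH_L+{\rm h.c.}, \tag{2.1}$$

with $y$ Hermitian. Stability of $N_1$ makes $y_{i1}$ negligible.

The last operator gives light neutrino masses $M_iv^2/v_R^2$. This bounds $M_i$ from above, which is why leptogenesis from decays needs large $v_R$. It gives no lower bound. We take $M_{2,3}$ of a few GeV, so that it contributes less than $10^{-5}$ eV. In the singlet completion of [6], this corresponds to singlet Majorana masses much smaller than their Dirac masses. That choice is technically natural, since it approximately restores lepton number.

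We take the normal hierarchy, with $m_2=0.0087$ eV and $m_3=0.050$ eV. In the $(2,3)$ block we write [15]

$$h\equiv y^\dagger y=\frac{1}{v^2}\sqrt M\,R^T\,{\rm diag}(m_2,m_3)\,R\,\sqrt M,\qquad y=\sqrt h , \tag{2.2}$$

where $R$ is a rotation by a real angle $\omega$. Then $y$ is real and symmetric, and $v^2yM^{-1}y$ has eigenvalues $m_{2,3}$. The contributions of $N_2$ and $N_3$ to this matrix are both positive semi-definite, so nothing cancels.

We use two reference points.

| Point | $M_2$, $M_3$ (GeV) | $\sin\omega$ | $10^{15}h_{22}$ | $10^{15}h_{33}$ | $10^{15}\lvert h_{23}\rvert$ |
|---|---|---|---|---|---|
| I | 2, 4 | 0.5 | 1.26 | 5.24 | 1.67 |
| II | 2, 3 | 0.8 | 2.32 | 2.34 | 1.60 |

### 2.2 Charged leptons and the $W_R$ coupling

Charged lepton masses arise from vector-like singlets,

$$\mathcal L=z_{ia}\,\ell_i\bar E_aH_L^\dagger+z^*_{ia}\,\bar\ell_iE_aH_R^\dagger+\mathcal M_{ab}E_a\bar E_b+{\rm h.c.}, \tag{2.3}$$

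with $\mathcal M$ Hermitian. At $v=0$ the massless right-handed states satisfy $\bar E=-v_R\mathcal M^{-1}z^\dagger\bar e$. Normalizing them gives $\bar e=K^{1/2}e^c$ and the SM Yukawa matrix $y^e=-\hat YK^{1/2}$, where

$$K=\left(1+v_R^2\,z\mathcal M^{-2}z^\dagger\right)^{-1},\qquad \hat Y=v_R\,z\mathcal M^{-1}z^\dagger. \tag{2.4}$$

The $W_R$ current is $e^{c\dagger}\bar\sigma^\mu K^{1/2}N$. Ref. [6] found that stability of $N_1$ favors vector-like masses below $v_R$, which is also where $K$ can differ appreciably from unity.

**Three-pair model.** This is the minimal version of the completion in [6], with diagonal $z$ and $\mathcal M$. We take the $e$ and $\mu$ partners near $0.1v_R$, so only the $\tau$ mixes appreciably:

$$K=1-\delta\,P_\tau,\qquad \delta=\frac{z_\tau^2v_R^2}{\mathcal M_\tau^2+z_\tau^2v_R^2}. \tag{2.5}$$

Here $P_\tau$ projects on the $\tau$ flavor, and the heavy $\tau$ partner has mass $y_\tau v_R/\delta$. With real $y$, the light neutrino mass eigenstates differ from the parity partners of $N_{2,3}$ by a real rotation. Such a rotation preserves the antisymmetric part of a $2\times2$ matrix, so

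$$|{\rm Im}(P_\tau)_{23}|=|{\rm Im}\,U_{\tau2}^*U_{\tau3}|\lesssim0.41 . \tag{2.6}$$

Here $U$ is the PMNS matrix including its Majorana phase.

**Six-pair model.** For each of three orthonormal flavor vectors $u_a$, introduce two pairs, $E_a$ and $F_a$. Give them the mass term $\mathcal M_a(E_a\bar F_a+F_a\bar E_a)$ and couplings $zu_a$ and $z'_a$ respectively. With $\zeta_a=zv_R/\mathcal M_a$,

$$\hat Y=\sum_a\zeta_a\left(u_az_a'^\dagger+z'_au_a^\dagger\right),\qquad K\simeq\sum_a\kappa_au_au_a^\dagger,\qquad\kappa_a=\frac1{1+\zeta_a^2}. \tag{2.7}$$

Any charged lepton masses and mixings can be reproduced. For a given $P=y^ey^{e\dagger}$, take

$$\hat Y=K^{-1/2}(K^{1/2}PK^{1/2})^{1/2}K^{-1/2},\qquad z_a'=\hat Yu_a/2\zeta_a .$$

The term dropped from $K^{-1}$ is then $\hat Y^2/4z^2\leq(y_\tau/2z)^2K^{-1}$, which is negligible. We use

$$z=0.2,\qquad u_1=(1,0,0),\qquad u_{2,3}=(0,1,\mp i)/\sqrt2,\qquad \kappa_1=\kappa_2=0.01, \tag{2.8}$$

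and leave $\kappa_3\leq0.9$ free.

In both models we take the right-handed top quark to be an $SU(2)_R$ singlet ("flipped" in [6]), and the other right-handed quarks to be doublets.

## 3 Cosmological production of right-handed neutrinos

We assume instantaneous reheating to $T_{\rm RH}\ll v_R$, with no initial $N_i$. The Hubble rate is $T^2/M_0$ with $M_0=7.12\times10^{17}$ GeV, and we write $x=p/T$.

### 3.1 Freeze-in

A current-current operator of Weyl fermions with coefficient $1/v_R^2$ gives a cross section $s/4\pi v_R^4$ for equal incoming helicities, and one third of this for opposite helicities. On a target species with energy density $3T^4/\pi^2$ (Boltzmann statistics), the first case gives the rate

$$\Gamma_g=\frac{2xT^5}{\pi^3v_R^4}. \tag{3.1}$$

By detailed balance the production term for the $N$ density matrix is $\Gamma_ge^{-x}C$, where the flavor matrix $C$ counts channels. Consider an eigenvector of $K$ with eigenvalue $\kappa$.

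- **Charged currents with quarks.** The three crossings give $1+\frac13+\frac13$ per color and generation. Two generations contribute $10\kappa$.
- **Pair production through $Z_R$.** Each Weyl fermion contributes $c_f^2/3$, and each complex scalar half of that. Here $c_f=T_{3R}-(g'^2/g^2)Y$, with $g'^2/g^2\simeq\frac12$ at $v_R$.
- **Pair production from charged leptons through $W_R$.** Including interference with $Z_R$, this adds $\frac\kappa3(1-\kappa+{\rm tr}K)$.

The contributions to $\sum c_f^2$ are $\frac18$ from $q$, $\frac38$ from $\ell$, $\frac1{16}$ from $H_L$, $\frac12$ from $\bar u$, $1$ from $\bar d$, and $(1-\kappa_a)^2/4$ from each right-handed charged lepton. The corresponding eigenvalue of $C$ is therefore

$$C(\kappa)=\frac13\left[\frac{33}{16}+\sum_a\frac{(1-\kappa_a)^2}{4}\right]+10\kappa+\frac\kappa3\left(1-\kappa+{\rm tr}K\right). \tag{3.2}$$

Integrating over time, the two helicities have density matrices $f_gC$ and $f_gC^*$, with

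$$f_g=\frac{2}{3\pi^3}\frac{M_0T_{\rm RH}^3}{v_R^4}\,xe^{-x}. \tag{3.3}$$

The baryon asymmetry will be proportional to the rephasing invariant

$$J={\rm Im}(h_{32}C_{23}),\qquad\xi\equiv\frac{|J|}{|h_{23}|\,C_{11}} . \tag{3.4}$$

In the three-pair model we take the maximal phase in (2.6) and $|U_{\tau1}|^2=0.16$. Then

$$\begin{aligned}&\text{three pairs:}&&C_{11}\simeq11.7\,(1-0.18\,\delta),&&\xi\simeq\frac{0.37\,\delta}{1-0.18\,\delta}\leq0.45,\\&\text{six pairs:}&&C_{11}\simeq1.0,&&\xi\simeq5\,(\kappa_3-\kappa_1)\lesssim4.8 .\end{aligned} \tag{3.5}$$

### 3.2 Dark matter abundance and warmness

Summing over helicities, the $N_1$ yield is

$$Y_1=2.8\times10^{-4}\,C_{11}\frac{M_0T_{\rm RH}^3}{v_R^4}. \tag{3.6}$$

For $K=1$ this is about a hundred times the estimate in [6]. As a check, the same channel counting with Fermi-Dirac targets reproduces the standard $\nu_\mu$ rate $\frac{7\pi}{24}G_F^2pT^4$.

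After sphalerons decouple, $N_{2,3}$ thermalize through their mixing $\theta_I^2=h_{II}v^2/M_I^2$ and freeze out with $Y_I\simeq0.003-0.004$. They decay with widths $\Gamma_I\simeq(5-7)\,G_F^2M_I^5\theta_I^2/96\pi^3$. At both reference points the lifetimes are $0.01$ s or less, within the nucleosynthesis limit of $0.02$ s [16].

The decays increase the entropy by a factor

$$D\approx1+1.25\sum_IY_IM_I/T_I\approx2,$$

where $T_I$ is the temperature at which the Hubble rate equals $\Gamma_I$. We use $D=2$. This factor cancels in the ratio of baryons to DM. The DM abundance, $M_1Y_1/D=0.44$ eV, fixes

$$T_{\rm RH}\simeq1.0\times10^7\ {\rm GeV}\left(\frac{v_R}{10^{10}\,{\rm GeV}}\right)^{4/3}\left(\frac{40\ {\rm keV}}{C_{11}M_1}\right)^{1/3}. \tag{3.7}$$

The spectrum (3.3) has $\langle x\rangle=4$. Matching its mean velocity to that of a thermal relic of mass $m_{\rm WDM}$ gives $M_1=2.6\,D^{-1/3}(m_{\rm WDM}/{\rm keV})^{4/3}$ keV. The Lyman-$\alpha$ limit $m_{\rm WDM}>5.7$ keV [17] and lensing limits up to $7.4$ keV [18] then require $M_1>27$ and $38$ keV for $D=1$, and less for $D=2$. We take $M_1=40$ keV.

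## 4 Leptogenesis from frozen-in right-handed neutrinos

### 4.1 Kinetic equations

The density matrix of one helicity obeys [9, 10, 13]

$$\dot\rho=-i\left[\frac{M^2}{2p}+\frac{T}{8x}h+\frac{\mathcal N}{2v_R^2},\ \rho\right]-\frac12\left\{\frac{\gamma T}{x}h,\ \rho-f_{\rm eq}\right\}+\Gamma_ge^{-x}C, \tag{4.1}$$

where

$$\mathcal N=\int\frac{d^3p}{(2\pi)^3}\left(\rho-\bar\rho^{\,T}\right) \tag{4.2}$$

describes forward scattering through $Z_R$. The other helicity, $\bar\rho$, obeys the same equation with $h\to h^*$, $C\to C^*$ and $\mathcal N\to-\mathcal N^T$. SM chemical potentials are restored in Sec. 4.4, and the omitted terms are discussed in Sec. 6.2.

The thermally averaged Yukawa rate is $0.009\,hT$ at $T\sim10^6$ GeV and $0.012\,hT$ near the weak scale [19]. We approximate its momentum dependence by $1/x$, which corresponds to a momentum-independent absorptive self-energy (compare [20]). Since $\langle1/x\rangle=0.456$, this gives $\gamma=0.020$ during the oscillations and $\gamma_w=0.026$ near the weak scale.

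The vacuum oscillation phase is $\sigma/x$, where

$$\sigma=\frac{T_*^3}{T^3},\qquad T_*=\left[\frac{(M_3^2-M_2^2)M_0}{6}\right]^{1/3}. \tag{4.3}$$

We have $T_*=1.12\times10^6$ GeV at point I and $0.84\times10^6$ GeV at point II. We work at small $\sigma_0\equiv(T_*/T_{\rm RH})^3$, so that freeze-in ends before the oscillations begin.

To first order in the interactions,

$$\rho_{23}=C_{23}A_g+h_{23}A_Y,\qquad\bar\rho_{23}=C_{23}^*A_g+h_{23}^*A_Y, \tag{4.4}$$

where

$$A_g=f_g\,e^{i\sigma/x},\qquad A_Y=f_{\rm eq}\frac{\gamma M_0}{xT_*}\int_{\sigma_0}^\sigma\frac{d\sigma'}{3\sigma'^{2/3}}\,e^{i(\sigma-\sigma')/x}. \tag{4.5}$$

We now insert these in the diagonal entries of (4.1) to find the helicity asymmetries $\Delta_I=\rho_{II}-\bar\rho_{II}$.

### 4.2 Asymmetries from the Yukawa interaction

The terms of (4.1) that contain $h_{32}\rho_{23}$ are

$$\dot\rho_{22},\ \dot\rho_{33}\ \supset\ \mp\frac{T}{4x}{\rm Im}(h_{32}\rho_{23})-\frac{\gamma T}{x}{\rm Re}(h_{32}\rho_{23}). \tag{4.6}$$

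By (4.4), $h_{32}\rho_{23}-h_{32}^*\bar\rho_{23}=2iJA_g$. The remaining time integral is

$$\int dt\,T\,e^{i\sigma/x}=\frac{M_0}{3T_*}\,x^{1/3}\,\Gamma(\tfrac13)\,e^{i\pi/6}.$$

Hence

$$\Delta_{2,3}^{Y}=\frac{\Gamma(\frac13)}{4\sqrt3}\,J\,\frac{M_0}{T_*}\,\frac{f_g}{x^{2/3}}\,(r\mp1),\qquad r=\frac{4\gamma}{\sqrt3}=0.046 . \tag{4.7}$$

The term proportional to $r$ comes from absorption and places a net lepton number in the SM plasma. The larger term comes from the thermal mass and gives opposite asymmetries to $N_2$ and $N_3$.

Both terms are of order $y^2$. With Yukawa production alone, the total asymmetry starts at order $y^6$ [9]. This difference is why no degeneracy is needed.

### 4.3 Asymmetries from $Z_R$ forward scattering

Although $\mathcal N$ vanishes initially, oscillations generate it, because

$$\rho_{23}-\bar\rho_{32}=2i\left(C_{23}\,{\rm Im}A_g+h_{23}\,{\rm Im}A_Y\right). \tag{4.8}$$

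The commutator in (4.1) then gives

$$\dot\Delta_2=-\dot\Delta_3=-\frac1{v_R^2}{\rm Im}\left[\mathcal N_{23}^*(\rho_{23}-\bar\rho_{32})\right].$$

Only the cross terms between the two populations survive:

$$\Delta_2^{Z}(x)=-\Delta_3^Z(x)=\frac{4J}{v_R^2}\int dt\int\frac{d^3p'}{(2\pi)^3}\Big[{\rm Im}A_g(x')\,{\rm Im}A_Y(x)-(x\leftrightarrow x')\Big]. \tag{4.9}$$

The time integral can be done by setting $\sigma'=\sigma s^3$ and using

$$T^3dt=\tfrac13M_0T_*\,\sigma^{-4/3}d\sigma,\qquad\int_0^\infty\frac{d\sigma}{\sigma}\sin\alpha\sigma\,\sin\beta\sigma=\frac12\ln\left|\frac{\alpha+\beta}{\alpha-\beta}\right|.$$

For $\sigma_0\to0$ the result is

$$\int dt\,T^3\,{\rm Im}A_g(x')\,{\rm Im}A_Y(x)=\frac{\gamma M_0^2}{6}\,f_g(x')\,\frac{f_{\rm eq}(x)}{x}\,\Phi(q), \tag{4.10}$$

where

$$\Phi(q)=\int_0^1ds\,\ln\left|\frac{2-(1+q)s^3}{(1+q)s^3-2q}\right|,\qquad q=\frac{x'-x}{x'+x}. \tag{4.11}$$

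Eq. (4.9) integrates to zero over momentum, as it must for a flavor-universal interaction. But the Yukawa-produced population is softer than the gauge-produced one, so soft and hard modes acquire opposite asymmetries. Soft modes later interact faster with the plasma, and a net lepton number results. This contribution grows as $1/v_R^2$ and does not depend on $M_3^2-M_2^2$.

### 4.4 The baryon asymmetry

For $T\ll T_*$ the off-diagonal entries average out, and

$$\dot\Delta_I=-\frac{\gamma_wT}{x}\sum_\alpha|y_{\alpha I}|^2\left[\Delta_I-2f_{\rm eq}(1-f_{\rm eq})\frac{\mu_{\ell_\alpha}+\mu_H}{T}\right]. \tag{4.12}$$

The sum of the SM charge $L-B$ and the helicity asymmetries is conserved and equal to zero.

Ignoring the chemical potentials at first, $\Delta_I$ has been multiplied by $e^{-a_I/x}$ when sphalerons decouple at $T_{\rm sph}=131.7$ GeV [21]. Here

$$a_I=\gamma_wh_{II}M_0/T_{\rm sph}=1.4\times10^{14}\,h_{II}. \tag{4.13}$$

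The chemical potentials are $\mu_{\ell_\alpha}+\mu_H=6\sum_\beta\chi_{\alpha\beta}\,n_{L_\beta-B/3}/T^2$, with $\chi_{\alpha\beta}=(20+237\delta_{\alpha\beta})/711$ [19]. For the normal hierarchy and the Majorana phase that saturates (2.6), $N_{2,3}$ couple mostly to $\mu$ and $\tau$, with similar strengths. The effective value of $\chi$ is then $0.2$. To first order, inverse processes remove at most a fraction $(6\ln2/\pi^2)\chi(a_2+a_3)$ of the SM asymmetry. We include this as a factor $b=1-0.08\,(a_2+a_3)$.

We now integrate (4.7) and (4.9) over momentum with the weights $e^{-a_I/x}$. In (4.10) we replace $f_{\rm eq}$ by $(\pi^2/12)e^{-x}$, which preserves the total Yukawa production rate. The normalization of $f_g$ cancels in the ratio to $Y_1$:

$$\frac{Y_{L-B}}{Y_1}=c\,\frac{J}{C_{11}}\frac{M_0}{T_*}\,\eta,\qquad c=\frac{\Gamma(\frac13)\Gamma(\frac{10}3)}{48\sqrt3}=0.0895, \tag{4.14}$$

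$$\eta=b\left[\mathcal E(a_2)-\mathcal E(a_3)-r\big(\mathcal E(a_2)+\mathcal E(a_3)\big)-\frac{\gamma M_0T_*}{72\,c\,v_R^2}\,\mathcal I\right]. \tag{4.15}$$

The three contributions come from the thermal mass, absorption and $Z_R$ forward scattering. The two integrals are

$$\mathcal E(a)=\frac1{\Gamma(\frac{10}3)}\int_0^\infty dx\,x^{7/3}e^{-x-a/x}, \tag{4.16}$$

$$\mathcal I=\frac16\int dx\,dx'\,x\,x'^3e^{-x-x'}\,\Phi(q)\,\big[W(x)-W(x')\big], \tag{4.17}$$

with $W(x)=e^{-a_2/x}-e^{-a_3/x}$. We evaluate $\mathcal I$ in Appendix A.

Finally we use $|Y_B|=\frac{28}{79}|Y_{L-B}|$ and $\rho_{\rm DM}/\rho_B=5.36$. Both observed abundances are obtained when

$$\boxed{\,M_1=0.16\ {\rm GeV}\times\xi\,|\eta|\,|h_{23}|\,\frac{M_0}{T_*}\,} \tag{4.18}$$

The sign of the baryon asymmetry follows that of $J$, which is free.

## 5 Naturalness and radiative corrections

The X-ray limit used in [6] is $y_{i1}\lesssim3\times10^{-13}(3\ {\rm keV}/M_1)^{3/2}$, or $6\times10^{-15}$ at 40 keV. We compare it with order-of-magnitude estimates of three contributions. The first two use the loop formulas of Sec. 7.2 of [6].

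**Lepton loops.** These give $\Delta y_{i1}\sim z^2y\,(M_S/v_R)^2/(16\pi^2)^2$, where $M_S$ is the singlet mass. Here $y\simeq7\times10^{-8}$, far smaller than in leptogenesis from decays. For $z\leq0.2$ and $M_S\leq0.1v_R$ we find $\Delta y_{i1}\lesssim10^{-15}$.

**Quark loops.** These are proportional to the vector-like quark masses. Take that of the top below $5\times10^{-3}v_R$, which is technically natural, and the others near $0.1v_R$. Then $\Delta y_{i1}\sim10^{-16}$.

**Mass mixing.** An entry $M_{1J}$ induces $y_{i1}\sim yM_{1J}/M_J$, so we need $M_{1J}\lesssim10^{-2}M_1$. This condition is specific to light $N_{2,3}$. It holds if the neutrino sector is invariant under separate sign flips of $\ell_1$ and $\bar\ell_1$, which also forbid $y_{i1}$ at tree level. We assume this. The charged lepton couplings break these symmetries, but generate only $M_{1J}/M_1\sim z^2/16\pi^2$ times a logarithm, which is at most about $10^{-3}$.

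The coupling $z=0.2$ shifts the Higgs quartic by roughly $4z^4\ln(v_R/\mathcal M_a)/16\pi^2\sim2\times10^{-4}$. This is below the usual threshold correction of order $10^{-3}$ [6], so the relation between $v_R$ and the SM parameters is essentially preserved.

## 6 Natural leptogenesis

### 6.1 The range of $v_R$

At point I, $(a_2,a_3)=(0.177,0.736)$. This gives $\mathcal E(a_2)=0.929$, $\mathcal E(a_3)=0.748$ and $\mathcal I=0.098\,(1-0.7\sigma_0^{1/3})$. Then

$$M_1=168\ {\rm keV}\ \xi|\eta|,\qquad\eta=0.10-2.3\left(1-0.7\sigma_0^{1/3}\right)\left(\frac{10^{10}\,{\rm GeV}}{v_R}\right)^2. \tag{6.1}$$

The $Z_R$ term dominates for $v_R\lesssim3\times10^{10}$ GeV.

At larger $v_R$ we use point II, where $a_2\simeq a_3\simeq0.33$ and only the absorption term remains:

$$M_1=216\ {\rm keV}\ \xi|\eta|,\qquad\eta=-0.077 . \tag{6.2}$$

The equality $a_2\simeq a_3$ simplifies the calculation. It does not enhance the asymmetry.

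The table gives the value of $\xi$ that reproduces both abundances for $M_1=40$ keV. The expansion parameter $\Theta$ is defined in Sec. 6.2.

| $v_R$ (GeV) | Pairs | Point | $T_{\rm RH}$ (GeV) | $\sigma_0$ | $\lvert\eta\rvert$ | $\xi$ needed | $\xi$ available | $\Theta$ |
|---|---|---|---|---|---|---|---|---|
| $5\times10^9$ | 6 | I | $4\times10^6$ | 0.02 | 7.2 | 0.033 | 4.8 | 0.5 |
| $10^{10}$ | 3 | I | $5\times10^6$ | 0.014 | 1.8 | 0.13 | 0.45 | 0.5 |
| $2\times10^{10}$ | 6 | I | $3\times10^7$ | $10^{-4}$ | 0.45 | 0.53 | 4.8 | 0.5 |
| $3\times10^{10}$ | 6 | II | $4\times10^7$ | $10^{-5}$ | 0.077 | 2.4 | 4.8 | 0.75 |
| $10^{11}$ | 6 | II | $2\times10^8$ | $<10^{-7}$ | 0.077 | 2.4 | 4.8 | 0.07 |
| $10^{12}$ | 6 | II | $5\times10^9$ | $<10^{-7}$ | 0.077 | 2.4 | 4.8 | $10^{-3}$ |

The required $\xi$ is available in every row. By (6.1) and (6.2), the six-pair model also covers the values of $v_R$ between the rows. This gives (1.1).

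The second row needs no fields beyond those of [6]. It corresponds to $\delta\simeq1/3$, with the $\tau$ partner at $0.03v_R\simeq65\,T_{\rm RH}$. The three-pair model extends to $v_R\simeq2\times10^{10}$ GeV, where $\xi=0.45$ gives $M_1\simeq33$ keV.

### 6.2 Range of validity

**Expansion in the self-interaction.** The potential $\mathcal N/2v_R^2$ rotates the flavor state by an angle

$$\Theta\simeq\int dt\,\frac{|\mathcal N_{23}|}{v_R^2}\simeq21\,\xi\,Y_1\frac{M_0T_*}{v_R^2} \tag{6.3}$$

for a maximal CP phase. This is the largest expansion parameter in the calculation.

In the six-pair model $C_{22}=C_{33}$ and $C_{1J}=0$. The potential must then first create a population difference before it can change the gauge-produced $\rho_{23}$. That coherence therefore changes by a fraction of at most $\Theta^2/2$, which is below 0.3 throughout the table.

In the three-pair model corrections start at order $\Theta$, multiplied by ratios such as $|C_{12}C_{13}|/|C_{23}|^2\simeq0.4$. The corresponding angle from the Yukawa-produced population is at most about 0.1.

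**Other omitted terms.**

- The gauge-produced occupation is at most a few percent of equilibrium, so gauge absorption is negligible.
- The $W_R$ thermal potential [22] is proportional to $KT^5$. It commutes with $C$ and acts only near $T_{\rm RH}$.
- That potential and the finite $T_{\rm RH}$ correct (4.7) at relative order $\sigma_0^{1/3}$. Wherever $\sigma_0^{1/3}>0.1$ in the table, (4.7) supplies less than a tenth of $\eta$.
- Helicity-flipping rates are suppressed by $M_3^2/T_{\rm sph}^2\sim10^{-3}$.
- The usual oscillation source [9] gives flavor asymmetries of order $10^{-12}$ at these points.

**Uncertainty.** We estimate that the momentum dependence of the Yukawa rate, the Boltzmann approximation and higher orders in $\Theta$ leave $\eta$ uncertain by a factor of about 1.5. The first two rows also depend on how reheating ends. We have not solved the kinetic equations numerically.

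There is room to absorb such an error. Every row has at least a factor of two to spare in $\xi$. In addition, ${\rm Im}\,\omega=1/2$ doubles $|h_{23}|$, while raising the summed seesaw contributions only to $1.5\,(m_2+m_3)$.

## 7 Conclusions and discussion

The bound $v_R\gtrsim10^{12}$ GeV for non-degenerate right-handed neutrinos is specific to leptogenesis from their decays. If $N_{2,3}$ have masses of a few GeV, the freeze-in that produces $N_1$ DM also prepares a coherent state whose oscillations create the baryon asymmetry. This works for $v_R\gtrsim5\times10^9$ GeV, with $M_3/M_2=1.5-2$ and no cancellation in the light neutrino masses. Since $T_{\rm RH}\lesssim5\times10^{-3}v_R$, parity is not restored after inflation and no domain walls form.

The value $5\times10^9$ GeV marks where we stop trusting the expansion in $T_*/T_{\rm RH}$. It is not a no-go bound. We have not shown that the interval between $10^9$ and $5\times10^9$ GeV, which [6] reaches with a splitting of order $10^{-6}$, can be reached without degeneracy.

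Baryons and DM come from the same scatterings, so their ratio fixes $M_1$ through (4.18). At point II this gives $M_1\lesssim80$ keV, within a factor of three of the lensing limit on warm DM. The lightest active neutrino is nearly massless. The states $N_{2,3}$ are heavy neutral leptons with $\theta^2\sim10^{-11}$, so they will be difficult to detect directly.

In the three-pair model with real $\omega$, the baryon asymmetry is proportional to ${\rm Im}\,U_{\tau2}^*U_{\tau3}$. This model works near $v_R=10^{10}$ GeV, a value that improved measurements of the top quark mass and the QCD coupling can test.

## Appendix A: The integral $\mathcal I$

Set $x=X(1-q)/2$ and $x'=X(1+q)/2$ in (4.17), and combine $q$ with $-q$. This gives

$$\mathcal I=\frac58\int_0^1dq\ w(q)\left[\overline W(1-q)-\overline W(1+q)\right], \tag{A.1}$$

where

$$w(q)=(1-q^2)\left[(1+q)^2\Phi(q)-(1-q)^2\Phi(-q)\right],$$

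$$\overline W(\beta)=\mathcal F(2a_2/\beta)-\mathcal F(2a_3/\beta),\qquad\mathcal F(\lambda)=\frac1{120}\int_0^\infty dX\,X^5e^{-X-\lambda/X}.$$

The form $\mathcal F\simeq(1+\lambda/20)^{-4}$ is exact through order $\lambda^2$ and accurate to about 2% for $\lambda\leq6$. The integral (4.11) for $\Phi$ is elementary. At point I the values are:

| $q$ | $\Phi(q)$ | $\Phi(-q)$ | $w(q)$ | $\overline W(1-q)-\overline W(1+q)$ |
|---|---|---|---|---|
| 1/4 | 1.72 | 1.00 | 1.99 | 0.073 |
| 1/2 | 1.05 | 0.52 | 1.68 | 0.164 |
| 3/4 | 0.53 | 0.22 | 0.70 | 0.292 |

The integrand vanishes at both ends. The trapezoid rule gives $\mathcal I=0.098$ and Simpson's rule gives $0.102$. We use the former.

At finite $T_{\rm RH}$, the leading correction removes $\sigma_0^{1/3}e^{i\sigma/x}$ from the integral in (4.5). This changes the kernel by

$$\frac{\delta\Phi}{6}=-\frac{\sqrt3}{4}\,\Gamma(\tfrac23)\,\sigma_0^{1/3}\left[\left(\frac1x+\frac1{x'}\right)^{1/3}-\left|\frac1x-\frac1{x'}\right|^{1/3}\right]. \tag{A.2}$$

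The same quadrature shows that $\mathcal I$ is multiplied by $1-0.7\sigma_0^{1/3}$. The next correction is of order $\sigma_0\ln\sigma_0$, a few percent for the values in Sec. 6.1.
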